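\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\ut}{\mathfrak{u}}
\newcommand{\pt}{\mathfrak{p}}
\newcommand{\qt}{\mathfrak{q}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\codim}{\operatorname{codim}}

\title{Flags in the natural module and coadjoint orbits\\
associated with orthogonal subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and formulation of the results}

Fix a root system $\Phi$ of type $B_n$, $C_n$ or $D_n$ and a field $k$ with
$\operatorname{char}k\ne2$. The corresponding orthogonal or symplectic group
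acts on $V=k^m$, where $m=2n+1$ for $B_n$ and $m=2n$ otherwise. We write $U$
for its subgroup of lower unitriangular matrices. The Lie algebra $\ut$ of $U$
has a basis of root vectors $e_\alpha$, $\alpha\in\Phi^+$. In statements about
the group $U$ and its orbits, $\operatorname{char}k$ is assumed to be zero or
at least $m$.

For finite $k$, the irreducible representations of $U$ are indexed by its
coadjoint orbits \cite{K}. A large family of orbits arises from sets
$D\subset\Phi^+$ of pairwise orthogonal roots. Given such a set and scalars
$\xi_\beta\in k^*$, put
\[
f=f_{D,\xi}=\sum_{\beta\in D}\xi_\beta e_\beta^*\in\ut^*,\qquad \Omega=U.f.
\]
As in \cite{I1}, we assume that no two roots of $D$ differ by a root. No orbit
is lost in this way (Proposition~\ref{reduce}). A \emph{polarization} at $f$
is a subalgebra of $\ut$ which is a maximal isotropic subspace for the form
$f([x,y])$. Over an algebraically closed field, $\dim\Omega$ is the rank of
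this form, that is, twice the codimension of a polarization
\cite[p.~117]{S}. This standard fact is the only outside result needed for the
two theorems below.

Panov \cite{P1} found polarizations and dimensions for these orbits in
type~$A$. Ignatyev \cite{I1} did the same in types $B$, $C$, $D$, and our aim
is a simpler proof of his two main theorems. His argument is an induction on
the rank, with five cases for the first column of $D$ and three additional
lemmas for columns containing two roots. Ignatev and Venchakov \cite{IV} later
treated types $B$ and $D$ by a semidirect decomposition of $U$, for sets with
at most one root in each column; they also pass to a root system of smaller
rank. The recent work \cite{V} on type $C$ takes its polarization from
\cite{I1}. For arbitrary root systems an upper bound for $\dim\Omega$ is
proved in \cite{I2}.

\medskip
In Section~\ref{sec:pol} we recall Ignatyev's subspace $\pt\subset\ut$,
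see~\eqref{p}, and prove the first theorem.

\begin{theorem}[{\cite[Theorem 1.1]{I1}}]\label{thm:pol}
For every $D$ and $\xi$, the space $\pt$ is a polarization at $f$.
\end{theorem}

The new point is to look at $\pt$ through its action on $V$. We encode $f$ by
vectors $w_1,\dots,w_n\in V$ and show that
\[
\pt=\{x\in\ut\mid xw_i\in L_i\text{ for all }i\},
\]
where $L_i$ is obtained from a member of the standard flag by adjoining
earlier vectors $w_s$. For a space given by such conditions, each property of
a polarization takes a few lines of linear algebra. No induction on the rank
is needed, and columns with two roots play no special role in this
verification.

In Section~\ref{sec:dim} we obtain the dimension by counting inversions. Let
$\sigma$ be the product of the reflections in the roots of $D$, let
$l(\sigma)$ be its length, and put $s(\sigma)=|D|$. The defect $\vartheta$ is
defined in~\eqref{defect}, where a misprint of \cite{I1} is corrected.

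\begin{theorem}[{\cite[Theorem 1.2]{I1}}]\label{thm:dim}
If $k$ is algebraically closed, then
$\dim\Omega=l(\sigma)-s(\sigma)-2\vartheta$.
\end{theorem}

Section~\ref{sec:rep}, which is not needed for the theorems, recovers the
application made in \cite{I1}. Put $\mu=n(n-1)/2$ for $B_n$ and $C_n$, and
$\mu=\lfloor(n-1)^2/2\rfloor$ for $D_n$.

\begin{corollary}[{\cite[Corollary 1.3]{I1}}]\label{cor}
For $k=\mathbb F_q$, the dimensions of the irreducible complex representations
of $U$ are exactly $1,q,\dots,q^\mu$.
\end{corollary}

Two devices are borrowed from \cite{P1,I1}: inversions are counted column by
column, and maximality is tested against elements of one column. Our isotropy
argument, which treats the products $xy$ and $yx$ separately, is in the spirit
of the associative polarizations of \cite{P2}. Numbered references to
\cite{I1} are to its arXiv version.

\section{A polarization at the canonical form}\label{sec:pol}

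Let $I=\{\pm1,\dots,\pm n\}$, with $0$ added if $\Phi=B_n$. The letters
$a,b,c$ denote elements of $I$, and $i,j,l,r,s$ positive ones. Put
$\e_{-i}=-\e_i$ and $\e_0=0$, so that each root equals $\e_a+\e_b$ for a
unique unordered pair $a,b$. Put
\[
I_i=\{c\in I\mid |c|>i\text{ or }c=0\}.
\]
The \emph{column} $\Co_i\subset\Phi^+$ consists of the roots $\e_i+\e_b$ with
$b\in I_i$ and, for $C_n$, of $2\e_i$.

Let $\kappa=-1$ for $C_n$ and $\kappa=1$ otherwise. The space $V$ has a basis
$v_a$, $a\in I$, and a bilinear form with $(v_a,v_{-a})=1$ and
$(v_{-a},v_a)=\kappa$ for $a\geq0$, all other products being zero. For
$u,v\in V$ define an operator $u\circ v=-\kappa\,v\circ u$ by
\[
(u\circ v)z=(u,z)v-\kappa(v,z)u.
\]
The root vectors are $e_{\e_i+\e_b}=v_i\circ v_b$ for $b\in I_i$, and
$e_{2\e_i}=\frac12v_i\circ v_i$. If $v_a$ is the coordinate vector numbered
$-a$, these are the matrices of \cite[(1)]{I1}, with the sign in
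$e_{\e_i+\e_j}$ corrected for $C_n$.

Write $V(X)=\langle v_c\mid c\in X\rangle$ for $X\subset I$, and
$E_i=\langle v_1,\dots,v_i\rangle$, $E_0=0$. Then
$E_i^\perp=E_i\oplus V(I_i)$, and every $x\in\ut$ satisfies
\begin{equation}\label{basic}
xE_i\subset E_{i-1},\qquad (xu,v)=-(u,xv),\qquad
[x,u\circ v]=xu\circ v+u\circ xv.
\end{equation}

We first justify the assumption on $D$, following \cite{I1,I2}.

\begin{proposition}\label{reduce}
Let $D$ be any orthogonal subset. If $\beta,\beta'\in D$ and
$\alpha=\beta-\beta'\in\Phi^+$, then deleting $\beta'$ from $D$ does not
change $\Omega$.
\end{proposition}

\begin{proof}
The root $\alpha$ is long and is orthogonal to $D\setminus\{\beta,\beta'\}$.
Hence, of the vectors $\delta-\nu\alpha$ with $\delta\in D\setminus\{\beta'\}$
and $\nu=1,2,\dots$, all except $\beta-\alpha=\beta'$ are too long to be
roots. So for $f'=f-\xi_{\beta'}e^*_{\beta'}$ we have
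$\exp(\tau e_\alpha).f'=f'\pm\tau\xi_\beta e^*_{\beta'}$, which equals $f$ for
a suitable $\tau\in k$.
\end{proof}

Thus $D$ contains at most one root $\e_i$, and for $C_n$ it does not contain
both $\e_i+\e_j$ and $\e_i-\e_j$. By orthogonality, a non-empty set
$D^i=D\cap\Co_i$ is of one of four kinds:
\[
\begin{array}{ll}
\text{\emph{single}: }\{\e_i+\e_b\},\ |b|>i;\qquad&
\text{\emph{double}: }\{\e_i+\e_j,\e_i-\e_j\}\quad(B_n,D_n);\\[2pt]
\text{\emph{short}: }\{\e_i\}\quad(B_n);&
\text{\emph{long}: }\{2\e_i\}\quad(C_n).
\end{array}
\]
For $\e_i+\e_b\in D^i$ put $J_i=\{\pm i,\pm b\}$. These sets are disjoint for
different $i$. Complete them to a partition of $I$ into \emph{blocks} by
putting $J_i=\{\pm i\}$ for each uncovered $i$, and $J_\infty=\{0\}$ if
$0\in I$ is uncovered. The spaces $V(J_i)$ are mutually orthogonal. The
elements of $J_i$ are said to have \emph{level} $i$, and the level of a root
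$\e_a+\e_c$ is the smaller of the levels of $a$ and $c$. Note that
$J_i\subset\{\pm i\}\cup I_i$.

\begin{definition}[{\cite[(3)--(5)]{I1}}]
For $\beta=\e_i+\e_b\in\Co_i$, let $S^-(\beta)$ be the set of positive roots
$\e_b+\e_c$ with $c\in I_i$, where we also require $c<0$ if $b=i$. Define
recursively
\[
\Mo_i=\{\gamma\in S^-(\beta)\mid\beta\in D^i\text{ and }
\gamma,\beta-\gamma\notin\Mo_1\cup\dots\cup\Mo_{i-1}\}.
\]
With $\Mo=\bigcup_i\Mo_i$, put
\begin{equation}\label{p}
\pt=\langle e_\alpha\mid\alpha\in\Phi^+\setminus\Mo\rangle+\pt_0.
\end{equation}
Here $\pt_0$ is spanned by the vectors
$x_{l,j}=\xi_{\e_i+\e_j}e_{\e_l-\e_j}-\xi_{\e_i-\e_j}e_{\e_l+\e_j}$ such that
$D^i=\{\e_i\pm\e_j\}$ is double, $i<l<j$, both $\e_l\pm\e_j$ lie in $\Mo_i$,
and $D$ contains no root $\e_r+\e_l$ with $r<l$.
\end{definition}

The recursion can be solved at once.

\begin{lemma}\label{level}
The set $\Mo_i$ consists of the roots of level $i$ in
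$\bigcup_{\beta\in D^i}S^-(\beta)$.
\end{lemma}

\begin{proof}
Assume this for smaller $i$. Let $\beta=\e_i+\e_b\in D^i$ and
$\gamma=\e_b+\e_c\in S^-(\beta)$. The roots $\gamma$ and
$\beta-\gamma=\e_i-\e_c$ have the same level $s\leq i$. If $s=i$, neither lies
in an earlier set, so $\gamma\in\Mo_i$. If $s<i$, then
$c\in J_s\setminus\{\pm s\}$, so $D^s$ contains $\e_s+\e_c$ or $\e_s-\e_c$.
Accordingly $\gamma$ or $\beta-\gamma$ lies in $\Mo_s$, and
$\gamma\notin\Mo_i$.
\end{proof}

We now give the second description of $\pt$. Put
\[
w_i=\sum_{\e_i+\e_b\in D^i}\xi_{\e_i+\e_b}\,(v_b,v_{-b})\,v_{-b}.
\]
This vector is zero if $D^i=\varnothing$ and lies in $V(J_i)$ otherwise. The
coefficient of $v_b$ in $xv_{-i}$ is $e^*_{\e_i+\e_b}(x)$, so
\begin{equation}\label{f}
f(x)=\sum_i(xv_{-i},w_i),\qquad x\in\ut.
\end{equation}

\begin{definition}
Let $W_i$ be the span of the $w_s$ such that $s<i$ and $D^s$ is not long. Put
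$L_i=E_n+W_i$ if $D^i$ is long, and $L_i=E_i+W_i$ otherwise. Finally, put
\[
\qt=\{x\in\ut\mid xw_i\in L_i\text{ for all }i\}.
\]
\end{definition}

Theorem~\ref{thm:pol} is the combination of the next two propositions.

\begin{proposition}
The space $\qt$ is a polarization at $f$.
\end{proposition}

\begin{proof}
Only indices $i$ with $D^i\ne\varnothing$ need be considered. For these, the
vectors $v_{\pm i},w_i\in V(J_i)$ are orthogonal to $E_{i-1}$ and to all $w_s$
with $s\neq i$.

\smallskip
1. \emph{Subalgebra.} Let $x\in\qt$. If $s<i$ and $D^s$ is not long, then
$xw_s\in L_s\subset E_{i-1}+W_i$. Therefore
\begin{equation}\label{drop}
x(E_i+W_i)\subset E_{i-1}+W_i\subset v_{-i}^\perp.
\end{equation}
Since also $xE_n\subset E_n$, we get $xL_i\subset L_i$. Hence
$[x,y]w_i\in L_i$ for all $x,y\in\qt$.

\smallskip
2. \emph{Isotropy.} By \eqref{f}, we have
$f([x,y])=\sum_i(v_{-i},yxw_i-xyw_i)$. So it suffices to show that
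$(v_{-i},xyw_i)=0$ for $x,y\in\qt$. If $D^i$ is not long, this is
\eqref{drop}.

If $D^i$ is long, then $w_i$ is a non-zero multiple of $v_{-i}$, and we need
$(xw_i,yw_i)=0$. By \eqref{drop}, both $xw_i$ and $yw_i$ are orthogonal to
$W_i$. The form on $V$ is now alternating, so $W_i$ is totally isotropic.
Thus both vectors lie in $L_i\cap W_i^\perp=(E_n\cap W_i^\perp)+W_i$, which is
totally isotropic too.

\smallskip
3. \emph{Maximality.} Let $x\in\ut$ and $xw_i\notin L_i$. We find $y\in\qt$
with $f([x,y])\ne0$. Choose $u\in L_i^\perp$ with $(u,xw_i)\neq0$. Both $u$
and $xw_i$ lie in $E_i^\perp=E_i\oplus V(I_i)$, the latter because
$xE_i\subset E_{i-1}$. Each spanning vector of $L_i$ lies in $V(I_i)$ or is
orthogonal to it. Hence we may discard the $E_i$-component of $u$ and assume
$u\in V(I_i)$. Then $(u,w_s)=0$ for all $s<i$, since $w_s$ lies in $L_i$ or in
$kv_{-s}$.

Put $y=v_i\circ u\in\ut$. The vector
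\[
yw_s=(v_i,w_s)u-\kappa(u,w_s)v_i
\]
is zero for $s<i$ and lies in $kv_i\subset L_s$ for $s\geq i$, with one
exception: if $s=i$ and $D^i$ is long, it is a multiple of $u$. But then
$u\in E_n^\perp=E_n\subset L_i$. So $y\in\qt$.

By \eqref{basic}, $[x,y]=xv_i\circ u+v_i\circ xu$, where $xv_i\in E_{i-1}$ and
$xu\in E_i^\perp$. For $z\in E_s^\perp$, formula \eqref{f} gives
\[
f(v_s\circ z)=(z,w_s)-\kappa\sum_{r\leq s}(z,v_{-r})(v_s,w_r).
\]
This vanishes for $s<i$ and $z=u$. For $s=i$ it equals $2(z,w_i)$ if $D^i$ is
long, and $(z,w_i)$ otherwise. Hence $f([x,y])$ is a non-zero multiple of
$(xu,w_i)=-(u,xw_i)\neq0$.
\end{proof}

The following notation, attached to a block $J_i$, is also used in
Section~\ref{sec:dim}. Let $N\subset I_i$ be the set of indices of level
greater than $i$. For $a\in J_i$ put
\[
N(a)=\{c\in N\mid\e_a+\e_c\in\Phi^+\}.
\]
Then $N(i)=N$, $N(-i)=\varnothing$ and $N(-a)=N\setminus(-N(a))$. A positive
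root of level $i$ is either \emph{inner}, with both indices in $J_i$, or
\emph{outer}, equal to $\e_a+\e_c$ with $a\in J_i$ and $c\in N(a)$. By
Lemma~\ref{level}, the set $\Mo_i$ consists of
\begin{itemize}
\item the outer roots $\e_b+\e_c$, $c\in N(b)$, for each $\e_i+\e_b\in D^i$,
if $D^i$ is not long;
\item the outer roots $\e_i+\e_c$, $c\in N$, $c<0$, if $D^i$ is long;
\item the inner root $2\e_j$, if $\Phi=C_n$ and $D^i=\{\e_i+\e_j\}$ is single.
\end{itemize}
For a double $D^i=\{\e_i\pm\e_j\}$ put $A=N(-j)=\{l\in N\mid 0<l<j\}$. The
conditions $i<l<j$ and $\e_l\pm\e_j\in\Mo_i$ in the definition of $\pt_0$ say
exactly that $l\in A$.

\begin{proposition}
One has $\qt=\pt$.
\end{proposition}

\begin{proof}
Split $x\in\ut$ into its inner and outer parts of all levels. These parts send
$w_r$ into the spans of disjoint sets of blocks, and each spanning vector of
$L_r$ lies in the span of one block. So $x\in\qt$ if and only if all its parts
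lie in $\qt$. The same is true of $\pt$, and we compare the two spaces part by
part.

An inner part of level $i$ kills $w_r$ for $r\neq i$. The inner root vectors
from $\Co_i$ send $w_i$ into $kv_i\subset L_i$. The only other inner root is
$2\e_j$, when $\Phi=C_n$ and $J_i=\{\pm i,\pm j\}$ with $j>i$. Here
$e_{2\e_j}w_i$ is zero if $\e_i-\e_j\in D$, and is a non-zero multiple of
$v_j\notin L_i$ if $\e_i+\e_j\in D$. This agrees with the list above.

An outer part of level $i$ has the form $x=\sum_{a\in J_i}v_a\circ u_a$ with
$u_a\in V(N(a))$. It kills $w_r$ for $r<i$, and $v_i\in L_r$ for $r>i$. So
$x\in\qt$ means that
\[
\text{(a)}\ \sum_{a}(v_a,w_i)u_a\in L_i,\qquad
\text{(b)}\ \sum_{a\neq\pm i}(u_a,w_r)v_a\in L_r\ \text{ for all }r>i.
\]
If $D^i$ is empty, both conditions are void. If $D^i$ is long, (b) is void and
(a) says that $u_i\in E_n$. In the remaining cases $L_i\cap V(N)=0$, so the
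sum in (a) must vanish.

If $D^i=\{\e_i+\e_b\}$ is single or short, (a) says that $u_b=0$. Then (b)
holds automatically, since $v_{-b}\in kw_i\subset L_r$.

If $D^i$ is double, write $\xi_\pm=\xi_{\e_i\pm\e_j}$, so that
$w_i=\xi_+v_{-j}+\xi_-v_j$. Condition (a) reads $\xi_+u_j+\xi_-u_{-j}=0$. As
$A\subset N(j)$, it says that
\[
x=v_i\circ u_i+u\circ w',\qquad\text{where }u\in V(A),\quad
w'=\xi_+v_{-j}-\xi_-v_j.
\]
Note that $v_l\circ w'=x_{l,j}$. Condition (b) becomes $(u,w_r)w'\in L_r$. For
$l\in A$, we have $(v_l,w_r)\ne0$ exactly when $\e_r+\e_l\in D^r$. In that
case $r$ determines $l$ and $i<r<l<j$, so
$L_r\cap V(J_i)=\langle v_i,w_i\rangle$ does not contain $w'$. Thus (b) says
that $u$ involves none of these $v_l$, that is, $u\circ w'\in\pt_0$.

In every case we have obtained the conditions defining $\pt$.
\end{proof}

\section{The dimension of the associated orbit}\label{sec:dim}

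The \emph{defect} is $\vartheta=d_1+d_2+d_3+d_4$, where
\begin{equation}\label{defect}
\begin{aligned}
d_1&=\#\{(i,j,l,s)\mid i<l<s<j;\ \ \e_i\pm\e_j,\ \e_l+\e_s\in D\},\\
d_2&=\#\{(i,j,l,s)\mid i<l<j<s;\ \ \e_i\pm\e_j,\ \e_l\pm\e_s\in D\},\\
d_3&=\#\{(i,l,s)\mid i<l<s;\ \ \e_i,\ \e_l+\e_s\in D\},\\
d_4&=\#\{(i,j,l)\mid i<l<j;\ \ \e_i\pm\e_j,\ \e_l\in D\},
\end{aligned}
\end{equation}
and $\pm$ means that both roots lie in $D$. In \cite[(9)]{I1} the inequality
in $d_4$ is printed as $i<j<l$. Example~3.6 and Lemma~4.3 of that paper use
$i<l<j$, and Example~\ref{ex} below shows that the printed version fails.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The length $l(\sigma)$ is the number of \emph{inversions}, that is, of
positive roots sent by $\sigma$ to negative ones. Let $\vartheta_i$ be the
number of tuples in \eqref{defect} beginning with $i$. Let $\nu_i$ be the
contribution of level $i$ to $\codim\pt$, namely $|\Mo_i|$ minus the number of
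generators $x_{l,j}$ of $\pt_0$ of level $i$. Since $\dim\Omega=2\codim\pt$ by
Theorem~\ref{thm:pol}, it suffices to prove for each block $J_i$ that
\begin{equation}\label{count}
\#\{\text{inversions of level }i\}=|D^i|+2\nu_i+2\vartheta_i.
\end{equation}

Let $\sigma$ act on $I$ by $\sigma\e_a=\e_{\sigma a}$. On $J_i$ it is the
identity if $D^i$ is empty. It interchanges $i$ with $-b$ and $-i$ with $b$ if
$D^i=\{\e_i+\e_b\}$ is single. Otherwise it is the change of sign. In
particular $\sigma N=N$.

The inner inversions are the roots of $D^i$, together with $2\e_i$ and $2\e_j$
when $\Phi=C_n$ and $D^i=\{\e_i+\e_j\}$ is single. This is exactly the case in
which $\Mo_i$ contains an inner root. So the inner inversions account for
$|D^i|$ and for twice the inner share of $\nu_i$.

The number of outer inversions is
$\sum_{a\in J_i}|\sigma N(a)\setminus N(\sigma a)|$. To evaluate it, recall
that $N(-j)=A$ and $N(j)=N\setminus(-A)$ when $D^i$ is double. When $D^i$ is
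short, put $A=N(0)$, so that $N=A\sqcup(-A)$. In these two cases let
$\rho=|A\cap(-\sigma A)|$, and let $g$ be the number of roots $\e_l+\e_s\in D$
with $l,s\in A$. We get the following table. The terms in the middle column
correspond to $a=i,b$ in the single case, to $a=i,0$ in the short case, and to
$a=i,-j,j$ in the double case.
\[
\begin{array}{l|l|l}
D^i&\text{outer inversions}&\text{outer share of }\nu_i\\\hline
\text{empty}&0&0\\
\text{single}&|N(b)|+|N(b)|&|N(b)|\\
\text{long}&|N|&|N|/2\\
\text{short}&2|A|+\rho&|A|\\
\text{double}&|N|+\rho+(|N|-2|A|+\rho)&|N|-(|A|-g)
\end{array}
\]
In the first three rows $\vartheta_i=0$, and \eqref{count} follows.

In the last two rows, $\rho$ counts the $l\in A$ with $-\sigma l\in A$. Each
root $\e_l+\e_s\in D$ with $l,s\in A$ supplies two such indices. The others
are the $l\in A$ for which $D^l$ is short, or is double with its second index
outside $A$. If there are $h$ of these, then $\rho=2g+h$.

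For short $D^i$ we have $h=0$ and $\vartheta_i=g$, the contribution of $i$ to
$d_3$. For double $D^i$, the number $g$ is the contribution of $i$ to $d_1$
and $h$ is its contribution to $d_2+d_4$, so $\vartheta_i=g+h$. The middle
column exceeds twice the last one by $\rho=2g$ and by $2(\rho-g)=2(g+h)$
respectively. Both numbers equal $2\vartheta_i$, which proves \eqref{count}.
\end{proof}

\begin{example}\label{ex}
Take $\Phi=B_3$ and $D=\{\e_1\pm\e_3,\e_2\}$. Then
$\Mo=\{\e_2\pm\e_3,\e_3\}$ and $\pt_0=kx_{2,3}$, so $\dim\Omega=4$. On the
other hand $\sigma=-1$, so $l(\sigma)-s(\sigma)=6$. The difference is
accounted for by $d_4=1$.
\end{example}

\section{Dimensions of irreducible representations of $U$}\label{sec:rep}

Let $k=\mathbb F_q$. By \cite[Proposition~2]{K}, the irreducible complex
representations of $U$ correspond bijectively to its coadjoint orbits. The
orbit of $\lambda\in\ut^*$ gives a representation of dimension $q^{d/2}$,
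where $d$ is the rank of the form $\lambda([x,y])$.

\begin{proof}[Proof of Corollary~\ref{cor}]
We first show that $d\leq2\mu$; this bound is known, see \cite{AN}. Work over
$\bar k$ and take for $D$ the Kostant cascade. For $C_n$ it consists of all
$2\e_i$. Otherwise it consists of all $\e_{2i-1}\pm\e_{2i}$, together with
$\e_n$ for $B_n$ with $n$ odd. Every positive root is an inversion and
$\vartheta=0$, so $f([x,y])$ has rank $|\Phi^+|-|D|=2\mu$.

The forms $f\circ\operatorname{ad}x$ vanish on $e_\beta$ for $\beta\in D$,
because no two roots of $D$ differ by a root. Together with these $e_\beta^*$
they therefore span $\ut^*$. Hence the map $(\eta,\xi)\mapsto\eta.f_{D,\xi}$,
$\eta\in U$, has surjective differential and dense image. The closed condition
$d\leq2\mu$ thus holds for all $\lambda$.

To realize all values we use the subsets chosen in \cite{I1}. For odd $i<n$
and $|b|>i$, take
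\[
D=\{\e_1+\e_2,\ \e_3+\e_4,\ \dots,\ \e_{i-2}+\e_{i-1},\ \e_i+\e_b\}
\]
and all $\xi_\beta=1$. By Lemma~\ref{level},
$\codim\pt=\sum_{\beta\in D}|S^-(\beta)|$. As $b$ varies, $|S^-(\e_i+\e_b)|$
takes every value from $0$ to its value $\mu_i$ at $b=i+1$. Here
$\mu_i=2(n-i)-1$ for $B_n$ and $C_n$, and $\mu_i=2(n-i)-2$ for $D_n$. The sum
of the $\mu_i$ over odd $i<n$ is $\mu$, so $\codim\pt$ takes every value from
$0$ to $\mu$.
\end{proof}

For $D_n$ with $n$ even this gives $\mu=n(n-2)/2$; the value printed in
\cite[(10)]{I1} should be read accordingly.

\end{document}
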